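\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\title{Subgroups and Non-subgroups of Big Mapping Class Groups in Finite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

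\begin{document}

\begin{abstract}
We show that every countable group of orientation-preserving real-analytic or piecewise linear homeomorphisms of a closed surface $\Sigma$ embeds in the mapping class group of $\Sigma$ minus a Cantor set. The same holds, with no regularity assumption, if each nontrivial element has finitely many fixed points. In particular, the mapping class group of the Cantor tree surface contains every Kleinian group and every lattice in $\SL_3(\R)$, so Farb--Kaimanovich--Masur superrigidity fails for a planar surface. In the other direction, we construct a finitely presented torsion-free group that embeds in the mapping class group of no surface of finite genus. Our tools are a Denjoy blow-up along a dense family of graphs and a Borsuk--Ulam argument for groups that act only up to isotopy.
\end{abstract}

\maketitle

\section{Introduction}

Which countable groups embed in the mapping class group $\Map(S)$ of a surface $S$? When $S$ has finite type there are severe restrictions. For instance, every homomorphism from an irreducible higher-rank lattice to $\Map(S)$ has finite image, by Farb--Masur and Kaimanovich--Masur \cite{FM,KM}. When $S$ has infinite genus there may be none at all: if $S$ has a self-similar end space and no planar ends, then $\Map(S)$ contains every countable group \cite{APV}. This paper is about the surfaces in between, those of infinite type and finite genus. The basic example is the \emph{Cantor tree surface} $S^2\setminus C$, where $C$ is a Cantor set.

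Abbott, Hoganson, Loving, Patel, and Skipper \cite{AHLPS} use shift maps to embed wreath products, solvable Baumslag--Solitar groups, and other groups in $\Map(S^2\setminus C)$. Calegari and Chen \cite{CC} prove that a countable group embeds in $\Map(\R^2\setminus C)$ if and only if it is circularly orderable, and their embeddings remain injective when the isolated puncture is filled in. These constructions move ends along lines, circles, or graphs. The obstruction of Calegari and Chen, on the other hand, depends on the isolated puncture. Without it, the only obstruction we know of for countable subgroups comes from torsion, through Nielsen realization \cite{ACCL}. Thus it has not been clear whether a mapping class group in finite genus can contain a higher-rank lattice, or whether it can contain every countable torsion-free group. We settle both questions.

Our first result turns group actions on a closed surface into subgroups of a big mapping class group. It combines Theorem~\ref{thm:blowup} with Propositions~\ref{prop:analytic} and~\ref{prop:wild}.

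\begin{theorem}\label{thm:embed}
Let $\Sigma$ be a closed orientable surface and $G\leq\Homeo^+(\Sigma)$ a countable group. Suppose one of the following holds:
\begin{enumerate}
\item $G$ consists of real-analytic diffeomorphisms;
\item $G$ consists of piecewise linear homeomorphisms;
\item every nontrivial element of $G$ has finitely many fixed points.
\end{enumerate}
Then $G$ embeds in $\Map(\Sigma\setminus C)$. The image is realized by a group of homeomorphisms and acts faithfully on the space of ends.
\end{theorem}

Since the action on ends is faithful, every nontrivial element of the image is of intrinsically infinite type in the sense of \cite{AHLPS}. On the sphere we obtain the following.

\begin{corollary}\label{cor:lattices}
The group $\Map(S^2\setminus C)$ contains every countable subgroup of $\SL_3(\R)$ and of $\PSL_2(\mathbb C)$. It contains $\SL_n(\Z)$ if and only if $n\leq 3$.
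\end{corollary}

In particular, it contains uniform and non-uniform higher-rank lattices, and the fundamental group of every orientable hyperbolic $3$--manifold. By contrast, Aramayona and Funar \cite{AF} show that superrigidity does hold for the asymptotic mapping class group inside $\Map(S^2\setminus C)$. Also, no finite-index subgroup of $\SL_3(\Z)$ embeds in $\Map(\R^2\setminus C)$, by \cite{CC} and \cite{Wit}.

Case (3) applies to countable groups acting freely on the plane, to discrete convergence groups on $S^2$, and to countable periodic groups acting on $S^2$, provided they preserve orientation. So the Burnside problem for $\Homeo(S^2)$ (see \cite{Seo}) reduces to the same problem for $\Map(S^2\setminus C)$.

To prove Theorem~\ref{thm:embed}, we cut $\Sigma$ along a dense invariant family of graphs and insert a band along every cut. The result is again $\Sigma$, and what remains of the original surface is a Cantor set. The model is Denjoy's construction on the circle, as used in \cite{CC}. Higher-dimensional versions have appeared before. Bowden and Mann \cite{BM} blow up an orbit to a family of balls. Kapovich, Kim, and Lee \cite{KKL} cut the boundary sphere of a cocompact hyperbolic lattice along an orbit of round hyperspheres, obtaining an action on a compact space. Our construction keeps the cut-open space inside a surface on which the group still acts, even when the cuts cross or overlap.

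Our second result shows that finite genus imposes restrictions even in the absence of torsion.

\begin{theorem}\label{thm:obstruction}
There is a nontrivial countable torsion-free group $\Gamma$ such that every homomorphism $\Gamma\to\Map(S)$ is trivial, for every orientable surface $S$ of finite genus without boundary. Moreover, there is a finitely presented torsion-free group that embeds in no such $\Map(S)$.
\end{theorem}

The end space of $S$ is arbitrary, and by \cite{APV} the hypothesis on the genus cannot be dropped. The idea is to replace an involution by a torsion-free group with the homology of a large real projective space, supplied by the Kan--Thurston theorem \cite{KT,Mau}. Such a group still satisfies a Borsuk--Ulam theorem. We use this to show that a certain subgroup $H\leq\Gamma$ either fixes an end that $\Gamma$ moves, or has lifts with a common fixed point on the circle at infinity. A cycle of relations modeled on Higman's group \cite{Hig} rules out the first possibility, and the second forces $H$ to have trivial image.

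These results do not characterize the countable subgroups of $\Map(S^2\setminus C)$. For example, we do not know whether some finite-index subgroup of $\SL_4(\Z)$ is among them.

\subsection*{Outline}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:nets} describes the blow-up, and Section~\ref{sec:examples} applies it to prove Theorem~\ref{thm:embed} and Corollary~\ref{cor:lattices}. Section~\ref{sec:obstruction}, which depends only on Section~\ref{sec:prelim}, proves Theorem~\ref{thm:obstruction}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ends of surfaces}
Unless stated otherwise, surfaces are connected, oriented, and without boundary. By the classification of surfaces \cite{Ric}, a surface of finite genus has the form $S=\Sigma\setminus E$, where $\Sigma$ is closed and $E$ is a closed, totally disconnected subset. The set $E$ is the \emph{space of ends} of $S$, and $S$ is determined by its genus and the homeomorphism type of $E$. Every homeomorphism of $S$ extends to $\Sigma$, and the extension depends continuously on the homeomorphism in the compact-open topology. We make this extension without comment.

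\subsection{Mapping class groups}
Let $\Homeo_0(S)$ be the group of homeomorphisms isotopic to the identity, so that $\Map(S)=\Homeo^+(S)/\Homeo_0(S)$. The kernel of the action of $\Map(S)$ on $E$ is $\PMap(S)$. If $Z\subset E$ is closed, then the stabilizer of $Z$ in $\Map(S)$ maps to $\Map(\Sigma\setminus Z)$ by filling in the other ends. We need the following two results.

\begin{theorem}[Grossman \cite{Gro}, Patel--Vlamis \cite{PV}]\label{thm:rf}
If $S$ has finite type, then $\Map(S)$ is residually finite. If $S$ has finite genus, then $\PMap(S)$ is residually finite.
\end{theorem}

\begin{theorem}[Yagasaki \cite{Yag}]\label{thm:contractible}
If $S$ has infinite type, then $\Homeo_0(S)$ is contractible and locally contractible.
\end{theorem}

\subsection{The circle at infinity}\label{sec:circle}
Let $S$ have infinite type or negative Euler characteristic. Choose a complete hyperbolic structure $S=\HH/\pi_1(S)$ whose limit set is the whole circle $S^1=\partial\HH$, and put $\overline\HH=\HH\cup S^1$. By Cantwell and Conlon \cite{CaCo}, every lift of a homeomorphism of $S$ extends to a homeomorphism of $\overline\HH$, and a homeomorphism is isotopic to the identity if and only if one of its lifts is the identity on $S^1$. Hence the boundary values of lifts form a group $\widehat{\Map}(S)\leq\Homeo^+(S^1)$, and there is an exact sequence
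\begin{equation}\label{eq:birman}
1\longrightarrow\pi_1(S)\longrightarrow\widehat{\Map}(S)\longrightarrow\Map(S)\longrightarrow1.
\end{equation}
It follows that the stabilizer in $\Map(S)$ of an isolated puncture acts faithfully on a circle, preserving orientation. Indeed, if $\gamma$ is a primitive parabolic for that puncture and $\xi$ is its fixed point, then the lifts fixing $\xi$ give such an action on $(S^1\setminus\{\xi\})/\langle\gamma\rangle$.

Using the diagonal action of $\pi_1(S)$, define
\[
Y=(\HH\times S^1)/\pi_1(S),\qquad \overline Y=(\HH\times\overline\HH)/\pi_1(S).
\]
Projection to the first factor makes $\overline Y$ a disk bundle over $S$ with boundary circle bundle $Y$. The diagonal of $\HH\times\HH$ gives a section of $\overline Y$. A homeomorphism of $S$ acts on $\overline Y$ by applying a lift to both factors. This covers its action on $S$ and preserves both $Y$ and the diagonal section.

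\begin{lemma}\label{lem:continuous}
If $S$ has infinite type, then the action of $\Homeo_0(S)$ on $\overline Y$ is continuous.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:contractible}, the action on $S$ lifts to a continuous action $\phi\mapsto\tilde\phi$ on $\HH$. Each $\tilde\phi$ commutes with $\pi_1(S)$ and extends by the identity on $S^1$. It suffices to check that the action on $\overline\HH$ is continuous at $(\mathrm{id},\xi)$ for $\xi\in S^1$.

Let $U$ be a neighborhood of $\xi$. Endpoint pairs of lifts of closed geodesics are dense in $S^1\times S^1$. So one such lift $\alpha$ cuts off a half-plane neighborhood $U'$ of $\xi$ whose hyperbolic $1$--neighborhood lies in $U$. Since $\alpha$ covers a compact curve, $\tilde\phi$ moves every point of $\alpha$ less than $1$ when $\phi$ is near the identity. Then $\tilde\phi(U')\subset U$.
\end{proof}

\section{Surfaces from nets}\label{sec:nets}

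Fix a closed surface $\Sigma$ with a Riemannian metric. A \emph{graph} in $\Sigma$ is a nonempty subset homeomorphic to a finite $1$--complex in which every point has valence at least two. Its \emph{vertices} are the points of valence at least three. Its \emph{edges} are the components of the complement of the vertices, and they are open arcs or circles. By the Schoenflies theorem, every graph has a regular neighborhood in $\Sigma$.

\begin{definition}
A \emph{net} in $\Sigma$ is a countable family $\cN$ of graphs, closed under finite unions, such that for each $\epsilon>0$ there is $X\in\cN$ for which all components of $\Sigma\setminus X$ have diameter less than $\epsilon$.
\end{definition}

\begin{theorem}\label{thm:blowup}
Suppose $G\leq\Homeo^+(\Sigma)$ preserves a net. Then $G$ acts by orientation-preserving homeomorphisms on a surface $\widehat\Sigma\cong\Sigma$, and there are an invariant Cantor set $C\subset\widehat\Sigma$ and an equivariant continuous map $\pi\colon\widehat\Sigma\to\Sigma$ with $\pi(C)=\Sigma$. In particular, $G$ acts faithfully on $C$, and $G\to\Map(\widehat\Sigma\setminus C)$ is injective.
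\end{theorem}

\subsection{Thickening a graph}
Let $X$ be a graph. A \emph{sector} at $x\in\Sigma$ is the germ at $x$ of a local component of $\Sigma\setminus X$. There is one sector at $x$ if $x\notin X$, and there are $d$ if $x$ has valence $d$ in $X$. We build a surface $\Sigma_X$ from three kinds of pieces.
\begin{enumerate}
\item Let $F_X$ be the compact, possibly disconnected, surface with boundary obtained by cutting $\Sigma$ along $X$. Its points are the pairs consisting of a point of $\Sigma$ and a sector there.
\item For each edge $e$, let $\bar e$ be its completion to a closed interval, or $e$ itself if $e$ is a circle. Glue a \emph{band} $\bar e\times[-1,1]$ to the two copies of $\bar e$ in $\partial F_X$. The segments $\{x\}\times[-1,1]$ are \emph{rungs}. Each rung is an affine segment joining two sectors.
\item At a vertex $v$ of valence $d$, the end rungs of the adjacent bands form a $d$--gon whose corners are the sectors at $v$. Fill it in with the cone $D_v$ on this polygon.
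\end{enumerate}
The bands and cones form a copy of a regular neighborhood of $X$, so $\Sigma_X\cong\Sigma$. Collapsing rungs and cones gives a map $p_X\colon\Sigma_X\to\Sigma$. Each fiber of $p_X$ is a point, a rung, or a cone. In each case the fiber has a center, and we write $r\cdot z$ for the result of scaling a point $z$ toward that center by the factor $r\in[0,1]$.

Now let $X\subset X'$ be graphs. Every vertex of $X$ is a vertex of $X'$. Since $X$ has no points of valence less than two, every edge of $X'$ is contained in $X$ or disjoint from it. Define
\[
p=p_{XX'}\colon\Sigma_{X'}\to\Sigma_X,\qquad p_X\circ p=p_{X'},
\]
as follows. On $F_{X'}$, send each sector of $X'$ to the sector of $X$ containing it. On a band whose edge lies in $X$, send each rung affinely to the corresponding rung of $\Sigma_X$. On any other band, the two ends of a rung have the same image, and we send the rung to that point. This defines $p$ on the boundary of each cone $D_v$, and we extend it by
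\[
p(r\cdot z)=r\cdot p(z),\qquad z\in\partial D_v.
\]
The map $p$ is continuous on each of finitely many compact pieces, hence continuous. It is surjective and carries $F_{X'}$ onto $F_X$. For $X\subset X'\subset X''$ we have $p_{XX'}\circ p_{X'X''}=p_{XX''}$, since the two sides agree on sectors and rungs and both commute with scaling.

\begin{lemma}\label{lem:fibers}
Every point preimage of $p_{XX'}$ is a point, an arc, or a disk.
\end{lemma}

\begin{proof}
Work over a point $v\in\Sigma$. If $v$ is not a vertex of $X'$, the preimages are points or rungs. Suppose $v$ is a vertex of $X'$. If $v\notin X$, the preimage is the disk $D_v$. If $v$ is a vertex of $X$, then $p|_{D_v}$ is the cone on a map of polygons that collapses some of the sides, so its point preimages are points or arcs.

Finally, suppose $v$ lies in an edge of $X$, so that $p$ maps $D_v$ to a rung $[-1,1]$. Two sides of $\partial D_v$ map homeomorphically onto the rung. The two closed arcs between them, which may be single points, map to $1$ and $-1$. The preimage of $0$ is the union of two radii. For $c>0$, the preimage of $c$ projects homeomorphically along radii onto $\{z\in\partial D_v: p(z)\geq c\}$, which is a point or an arc. The case $c<0$ is the same.
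\end{proof}

\subsection{The limit surface}
We use two classical theorems. A continuous surjection with connected point preimages between homeomorphic closed surfaces is a uniform limit of homeomorphisms \cite{You}. The inverse limit of a sequence of compact metric spaces whose bonding maps are uniform limits of homeomorphisms is homeomorphic to each of the spaces \cite{Bro}.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $\cN$ be the invariant net, ordered by inclusion, and put
\[
\widehat\Sigma=\varprojlim_{X\in\cN}\Sigma_X,\qquad C=\varprojlim_{X\in\cN}F_X\subset\widehat\Sigma.
\]
As $\cN$ is countable and directed, it has a cofinal sequence. Lemma~\ref{lem:fibers} and the two theorems above give $\widehat\Sigma\cong\Sigma$. The maps $p_X$ induce $\pi\colon\widehat\Sigma\to\Sigma$. All the maps $p_X$ and $p_{XX'}$ are homotopic to homeomorphisms, so $\pi$ induces an isomorphism on $H^2$ by continuity of \v Cech cohomology.

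An element $g\in G$ carries sectors of $X$ to sectors of $gX$. Extending affinely over rungs and radially over cones gives a homeomorphism $\Sigma_X\to\Sigma_{gX}$. These homeomorphisms respect composition and commute with the bonding maps. They therefore define an action of $G$ on $\widehat\Sigma$ that preserves $C$ and makes $\pi$ equivariant. The action preserves orientation because $\pi$ is an isomorphism on $H^2$.

The bonding maps $F_{X'}\to F_X$ are surjective, so the compact set $C$ surjects onto each $F_X$. Hence $\pi(C)=\Sigma$. Moreover, $C$ has no isolated points, because every nonempty open subset of $C$ contains the preimage of a nonempty open subset of some $F_X$.

Let $K\subset C$ be nonempty and connected. Its image in $F_X$ lies in one component, so $\pi(K)$ lies in the closure of one component of $\Sigma\setminus X$. By the definition of a net, $\pi(K)$ is a point. Each map $F_X\to\Sigma$ is finite-to-one, so the image of $K$ in each $F_X$ is a point, and $K$ is a point. Thus $C$ is a Cantor set.

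If $g$ acts trivially on $C$, then it acts trivially on $\pi(C)=\Sigma$, so $g=1$. Since $C$ is the space of ends of $\widehat\Sigma\setminus C$, the homomorphism to the mapping class group is injective.
\end{proof}

\section{Groups that preserve a net}\label{sec:examples}

Call a countable family of simple closed curves in $\Sigma$ \emph{fine} if, for each $\epsilon>0$, finitely many of them bound disks of diameter less than $\epsilon$ whose interiors cover $\Sigma$. Each complementary component of those finitely many curves lies in one of the disks. Consequently, if $G$ is countable and every finite union of $G$--translates of curves in a fine family is a graph, then these unions form a $G$--invariant net.

\subsection{Analytic groups, piecewise linear groups, and lattices}

\begin{proposition}\label{prop:analytic}
A countable group of real-analytic diffeomorphisms, or of piecewise linear homeomorphisms, of $\Sigma$ preserves a net.
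\end{proposition}

\begin{proof}
Choose a fine family of analytic, respectively polygonal, curves. A finite union of translates is a compact one-dimensional analytic set, respectively a compact one-dimensional polyhedron. In both cases it is a finite $1$--complex; for analytic sets this is the triangulation theorem of \cite{Loj}. Every point lies on a circle and so has valence at least two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
The group $\SL_3(\R)$ acts on the sphere of rays in $\R^3$, and $\PSL_2(\mathbb C)$ acts on the Riemann sphere. Both actions are faithful, analytic, and orientation-preserving. So Proposition~\ref{prop:analytic} and Theorem~\ref{thm:blowup} apply to their countable subgroups, which include $\SL_n(\Z)$ for $n\leq3$.

A finite subgroup of $\Map(S^2\setminus C)$ is realized by a group of homeomorphisms \cite{ACCL}. It therefore acts faithfully on $S^2$ preserving orientation, and it embeds in $\SO(3)$ by Ker\'ekj\'art\'o's theorem (see \cite{Kol}). For $n\geq4$, the diagonal matrices in $\SL_n(\Z)$ contain $(\Z/2\Z)^3$, which does not embed in $\SO(3)$.
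\end{proof}

\subsection{Groups whose elements have finitely many fixed points}
With no regularity, a curve may meet its translates in infinite sets, so the curves have to be chosen with more care.

\begin{proposition}\label{prop:wild}
Let $G\leq\Homeo^+(\Sigma)$ be countable, and suppose each nontrivial element has finitely many fixed points. Then $G$ preserves a net.
\end{proposition}

\begin{proof}
For each $n$, choose finitely many disks of diameter less than $1/n$ whose interiors cover $\Sigma$. Parametrize all their boundaries by one map $\alpha\colon\cC\to\Sigma$, where $\cC=\bigsqcup_i\cC_i$ is a disjoint union of circles. The family remains fine if each embedding $\alpha|_{\cC_i}$ is moved by less than a suitable $\epsilon_i>0$. It suffices to perturb $\alpha$ within these bounds so that
\[
g\alpha(\cC_i)\cap\alpha(\cC_j)\quad\text{is finite whenever }(g,i)\neq(1,j).
\]

Enumerate these triples $(g,i,j)$, keeping only one of $(g,i,j)$ and $(g^{-1},j,i)$, and treat them in order. On reaching a triple with $i=j$, first push $\alpha(\cC_i)$ off the finite set $\Fix(g)$. Then subdivide $\cC_i$ and $\cC_j$ into closed arcs so short that $g\alpha(I)\cap\alpha(J)=\emptyset$ whenever arcs $I\subset\cC_i$ and $J\subset\cC_j$ meet. All later perturbations will be small enough to preserve this. Each pair of disjoint arcs $I\subset\cC_i$, $J\subset\cC_j$ gives a \emph{task} $(g,I,J)$, which we identify with $(g^{-1},J,I)$. A \emph{crossing} of the task is a pair $(s,t)\in I\times J$ with $g\alpha(s)=\alpha(t)$.

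We complete the tasks one at a time, maintaining two conditions.
\begin{enumerate}
\item Each completed task has finitely many crossings, all in the interior of $I\times J$.
\item The points $\alpha(t)$ belonging to distinct crossings of completed tasks lie in distinct $G$--orbits and have trivial stabilizers.
\end{enumerate}
Let $T\subset\cC$ be the finite set of coordinates of these crossings. Every perturbation will be supported in a compact subset of $\cC\setminus T$. If it is small enough, it does not change the crossings of completed tasks. By (2), the push off $\Fix(g)$ above can be made in this way.

Consider a new task $(g,I,J)$. None of its crossings has both coordinates in $T$. Otherwise, by (2), it would be a crossing of a completed task with the same group element, and by (1) that task would be $(g,I,J)$. So we can push $\alpha(I)$ and $\alpha(J)$ off finitely many points, without moving $\alpha(T)$, until no crossing involves a point of $T$ or an endpoint of $I$ or $J$.

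The compact set $g\alpha(I)\cap\alpha(J)$ now misses $\alpha((T\cup I)\cap\cC_j)$. Straighten the arc $g\alpha(I)$ by the Schoenflies theorem and apply piecewise linear approximation \cite[Appendix]{Eps}. This gives an arbitrarily small homeomorphism, supported near that compact set, which moves $\alpha(J)$ to meet $g\alpha(I)$ in finitely many points. Apply it to $\alpha|_{\cC_j}$. This does not change $\alpha$ on $T\cup I$. Finally, slide the intersection points slightly along $g\alpha(I)$, one at a time, to achieve (2). This is possible because only countably many positions are forbidden for each.

Choose the sizes of the perturbations to decrease so quickly that the total motion after the $n$th task has the following two properties. It cannot create a crossing of one of the first $n$ tasks at distance at least $1/n$ from the existing crossings of that task. It also cannot identify two points at distance at least $1/n$ on any one of $\cC_1,\dots,\cC_n$. Both can be arranged by compactness. The limit map embeds each $\cC_i$, and each task has the same finite set of crossings as when it was completed.
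\end{proof}

Theorem~\ref{thm:embed} now follows from Theorem~\ref{thm:blowup} and Propositions~\ref{prop:analytic} and~\ref{prop:wild}.

\section{A torsion-free obstruction}\label{sec:obstruction}

\subsection{Construction of the group}\label{sec:group}
We begin with two algebraic lemmas. Let $Q$ be the alternating group on five letters.

\begin{lemma}\label{lem:P}
There is a finitely presented, perfect, torsion-free group $P$ that surjects onto $Q$ and has no nontrivial homomorphism to $\Homeo^+(S^1)$.
\end{lemma}

\begin{proof}
Write $Q=F/R$ with $F$ free of finite rank. The group $K=F/[R,R]$ is finitely generated, virtually abelian, and torsion-free \cite{AK}. Let $P=[K,K]$. Since $Q$ is perfect, both $P$ and $[P,P]$ surject onto $Q$. Thus $K/[P,P]$ is a quotient of the abelian group $R/[R,R]$, and so $P=[P,P]$.

Suppose $P$ acts on the circle preserving orientation. Being amenable, it preserves a probability measure, so the rotation number is a homomorphism on $P$. This homomorphism vanishes, and hence $P$ fixes the support of the measure pointwise (see \cite{Ghy}). The image of $P$ is therefore left-orderable. A nontrivial, finitely generated, amenable, left-orderable group surjects onto $\Z$ \cite{Mor}. As $P$ is perfect, its image is trivial.
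\end{proof}

\begin{lemma}\label{lem:M}
Every finitely presented torsion-free group embeds in a recursively presented, torsion-free, acyclic group $M$ with no nontrivial finite quotient.
\end{lemma}

\begin{proof}
Following Baumslag, Dyer, and Heller \cite{BDH}, embed a group $K$ as $K\times1$ in
\[
m(K)=\langle K\times K,\ s,\ d\mid s(a,1)s^{-1}=(1,a),\ d(a,1)d^{-1}=(a,a)\text{ for }a\in K\rangle.
\]
Let $M$ be the union of $K\leq m(K)\leq m(m(K))\leq\cdots$. Each step is a direct product followed by two HNN extensions, so $M$ is torsion-free and recursively presented. It is mitotic in the sense of \cite{BDH}, where it is shown that mitotic groups are acyclic. In particular, $M$ is perfect.

Any finite quotient of $M$ is already the image of some $m^n(K)$. This subgroup commutes with one of its conjugates, which has the same image. So the quotient is abelian, and hence trivial.
\end{proof}

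Set $H=P\times P$. For $a,b\in P$ we have
\[
(a^{-1},a)\,(b^{-1},b)\,(ab,(ab)^{-1})=(a^{-1}b^{-1}ab,1).
\]
Since $P$ is perfect and finitely generated, there are $a_1,\dots,a_k\in P$ such that the elements $(a_j^{-1},a_j)$ generate $H$. Put $v_j^0=(a_j,1)$ and $v_j^1=(1,a_j)$, with superscripts in $\Z/2\Z$. Then
\begin{equation}\label{eq:generators}
H=\langle (v_j^0)^{-1}v_j^1: 1\leq j\leq k\rangle.
\end{equation}

By Maunder's form of the Kan--Thurston theorem \cite{Mau}, there are a finite aspherical complex $B$ and a map $B\to\R P^{9k}$ inducing an isomorphism on homology. The group $\Lambda=\pi_1(B)$ is finitely presented and torsion-free. The generator $\chi$ of $H^1(B;\Z/2\Z)$ is a homomorphism $\Lambda\to\Z/2\Z$, and $\chi^{9k}\neq0$. Let $\widehat B\to B$ be the corresponding double cover. A map from $\widehat B$ to a vector space is \emph{odd} if the deck involution changes its sign.

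\begin{lemma}\label{lem:BU}
Every continuous odd map $\widehat B\to\R^{9k}$ has a zero.
\end{lemma}

\begin{proof}
Otherwise it induces a map $B\to\R P^{9k-1}$ that pulls the generator of $H^1$ back to $\chi$. This gives $\chi^{9k}=0$.
\end{proof}

Let $\Lambda$ act on $H$ through $\chi$ by exchanging the factors, so that
\begin{equation}\label{eq:swap}
\lambda^{-1}v_j^\epsilon\lambda=v_j^{\epsilon+\chi(\lambda)}\qquad(\lambda\in\Lambda)
\end{equation}
in $H\rtimes\Lambda$. Embed $H\rtimes\Lambda$ in a group $M$ as in Lemma~\ref{lem:M}. Let $A=M^Q$, and identify $M$ with the factor indexed by $1\in Q$. We have
\[
P=P\times1\ \leq\ H\ \leq\ M\ \leq\ A.
\]
The group $Q$ acts on $A$ by permuting the factors, and $P$ acts on $A$ through its surjection onto $Q$.

\begin{lemma}\label{lem:differences}
The elements $a^{-1}(\sigma\cdot a)$, for $a\in A$ and $\sigma\in Q$, generate $A$.
\end{lemma}

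\begin{proof}
Write $m_\sigma$ for the copy of $m\in M$ in the factor indexed by $\sigma$. The given elements include all $m_1^{-1}m_\sigma$. If $1,\sigma,\tau$ are distinct, then the commutator of $m_1^{-1}m_\sigma$ and $n_1^{-1}n_\tau$ is $[m^{-1},n^{-1}]_1$. As $M$ is perfect, we obtain the first factor, and then all the others.
\end{proof}

\begin{definition}\label{def:Gamma}
For $i\in\Z/4\Z$, let $P_i\leq A_i$ be a copy of $P\leq A$. Let $\Gamma$ be the quotient of $A_0*A_1*A_2*A_3$ by the relations
\[
pap^{-1}=p\cdot a\qquad(p\in P_i,\ a\in A_{i+1}).
\]
We regard $H$, $\Lambda$, and $M$ as subgroups of $A_0$.
\end{definition}

\begin{lemma}\label{lem:Gamma}
The group $\Gamma$ is torsion-free and recursively presented, and each $A_i$ embeds in it.
\end{lemma}

\begin{proof}
We argue as Higman does in \cite{Hig}. Let $\Gamma_i=A_i*_{P_i}(A_{i+1}\rtimes P_i)$. In $\Gamma_i$ we have $A_i\cap A_{i+1}=1$. By the normal form theorem, $A_0$ and $A_2$ generate their free product in $\Gamma_0*_{A_1}\Gamma_1$, and likewise in $\Gamma_2*_{A_3}\Gamma_3$. Therefore
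\[
\Gamma=(\Gamma_0*_{A_1}\Gamma_1)*_{A_0*A_2}(\Gamma_2*_{A_3}\Gamma_3).
\]
An amalgam of torsion-free groups is torsion-free and contains its factors. Definition~\ref{def:Gamma} gives a recursive presentation.
\end{proof}

\subsection{Fixed ends}
Let $S=\Sigma\setminus E$ be a surface of finite genus.

\begin{proposition}\label{prop:ends}
For any homomorphism $\rho\colon\Gamma\to\Map(S)$, every end fixed by $\rho(H)$ is fixed by $\rho(\Gamma)$.
\end{proposition}

\begin{proof}
We claim that an end $x$ fixed by $\rho(P_i)$ is fixed by $\rho(A_{i+1})$. Since $P_0\leq H$ and $P_i\leq A_i$, four applications of the claim prove the proposition.

Let $a\in A_{i+1}$, and consider the finite set of ends
\[
E_0=\{x\}\cup\{\rho(\sigma\cdot a)x:\sigma\in Q\}.
\]
If $p\in P_i$ has image $\bar p\in Q$, then $\rho(p)\rho(\sigma\cdot a)x=\rho(\bar p\sigma\cdot a)x$. So $\rho(P_i)$ preserves $E_0$, and we obtain a homomorphism from $P_i$ to the stabilizer of the puncture $x$ in $\Map(\Sigma\setminus E_0)$. If $|E_0|\geq3$, this stabilizer acts faithfully on a circle by Section~\ref{sec:circle}, so the homomorphism is trivial by Lemma~\ref{lem:P}. Thus $\rho(P_i)$ fixes $E_0$ pointwise. The same is obvious if $|E_0|\leq2$.

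Hence $\rho(\sigma\cdot a)x=\rho(a)x$ for all $\sigma\in Q$. That is, every element $a^{-1}(\sigma\cdot a)$ fixes $x$, and Lemma~\ref{lem:differences} proves the claim.
\end{proof}

\subsection{A Borsuk--Ulam argument}
The main step is the following.

\begin{proposition}\label{prop:main}
Let $S=\Sigma\setminus E$ have finite genus and infinite type, and let $\rho\colon M\to\Map(S)$ be a homomorphism. If every end fixed by $\rho(H)$ is fixed by $\rho(M)$, then $\rho(H)$ is trivial.
\end{proposition}

We first set up the proof. The homomorphism $\rho$ need not lift to homeomorphisms, so we work with the topological group
\[
\cM=\{(m,\phi)\in M\times\Homeo^+(S):[\phi]=\rho(m)\},
\]
where $M$ is discrete. Its components $\cM_m$ are indexed by $m\in M$ and are contractible by Theorem~\ref{thm:contractible}. It acts continuously on $S$ and $\Sigma$, and also on $\overline Y$ by Lemma~\ref{lem:continuous}. Let $\cL\leq\cM$ be the preimage of $\Lambda$, and regard $\chi$ as a homomorphism on $\cL$.

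The classifying spaces $B\cL$ and $B\cM$ have the weak homotopy types of $K(\Lambda,1)$ and $K(M,1)$. Choose a weak equivalence $B\to B\cL$ inducing the identity of $\Lambda$. It classifies a principal $\cL$--bundle
\[
\cQ\longrightarrow B,
\]
with $\cL$ acting on the right, and $\cQ/\ker\chi=\widehat B$.

Let $Z\subset E$ be the closed, possibly empty, set of ends fixed by $\rho(H)$. Put $\Omega=\Sigma\setminus Z$, so that $S\subset\Omega$. By hypothesis $\rho(M)$ fixes $Z$ pointwise, which gives a homomorphism $M\to\PMap(\Omega)$. This homomorphism is trivial by Theorem~\ref{thm:rf}, since $M$ has no nontrivial finite quotient. Hence $\cM$ acts on $\Omega$ through $\Homeo_0(\Omega)$.

The composition
\[
B\longrightarrow B\cL\longrightarrow B\cM\longrightarrow B\Homeo_0(\Omega)
\]
factors up to homotopy through an acyclic CW complex $K(M,1)$. Its target is simply connected, so it is null-homotopic by obstruction theory. The $\Omega$--bundle associated to $\cQ$ is therefore trivial. This means that there is a continuous map
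\begin{equation}\label{eq:theta}
\Theta\colon\cQ\to\Homeo_0(\Omega),\qquad\Theta(q\ell)=\Theta(q)\circ\ell\quad(\ell\in\cL).
\end{equation}
One can picture $\Theta(q)(S)$ as a family of copies of $S$ inside the fixed surface $\Omega$, parametrized by $B$, in which the ends of $E\setminus Z$ move around.

The next lemma compares the circles at infinity of these moving surfaces with the unit tangent bundle $T^1\Omega$, taken with respect to a Riemannian metric on $\Sigma$. For a closed set $W\subset B$, write $\cQ_W$ for the restriction of $\cQ$ to $W$. Call a continuous map $y\colon\cQ_W\to S$ \emph{equivariant} if $y(q\ell)=\ell^{-1}y(q)$. For such a map, $q\mapsto\Theta(q)y(q)$ descends to a map $\bar y\colon W\to\Omega$. We also obtain an oriented circle bundle over $W$,
\[
Y(y)=\{(q,\eta)\in\cQ_W\times Y:\eta\text{ lies over }y(q)\}/\cL,
\]
where $(q,\eta)$ is identified with $(q\ell,\ell^{-1}\eta)$.

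\begin{lemma}\label{lem:euler}
The circle bundles $Y(y)$ and $\bar y^*T^1\Omega$ are isomorphic.
\end{lemma}

\begin{proof}
Replacing $Y$ by $\overline Y$ gives a disk bundle $\overline Y(y)\to W$. Its boundary is $Y(y)$, and the diagonal gives an interior section $\delta$. The interior of the fiber at $q$ is the universal cover of $S$ based at $y(q)$.

Since $W$ is compact, there is $r>0$, less than the injectivity radius of $\Sigma$, such that the closed $r$--disk about $\Theta(q)y(q)$ lies in $\Theta(q)(S)$ for every $q\in\cQ_W$. Pull this disk back to $S$ by $\Theta(q)^{-1}$, and lift it to the universal cover so that its center goes to $\delta$. By \eqref{eq:theta}, the result depends only on the image of $q$ in $W$. Restricting to the boundaries of these disks gives a fiber-preserving map
\[
\bar y^*T^1\Omega\longrightarrow\overline Y(y)\setminus\delta.
\]
On each fiber, this map and the inclusion of $Y(y)$ are homotopy equivalences, and they respect the orientations of the two circles. The Euler class is the obstruction to choosing universal covers of the fibers coherently, so it is preserved by such maps. The two circle bundles thus have the same Euler class in $\check H^2(W;\Z)$. Oriented circle bundles over a compact metric space are classified by this class.
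\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We will find representatives of the generators in \eqref{eq:generators} that have a common fixed point in $Y$.

By \eqref{eq:swap}, the group $\cL$ acts on $\cM_{v_j^0}\times\cM_{v_j^1}$ by conjugating both factors and exchanging them according to $\chi$. This space is contractible, so the associated bundle over $B$ has a section. In other words, there are continuous maps
\[
V_j^\epsilon\colon\cQ\to\cM_{v_j^\epsilon},\qquad V_j^\epsilon(q\ell)=\ell^{-1}\,V_j^{\epsilon+\chi(\ell)}(q)\,\ell .
\]
Fix $x_0\in\Omega$, and define maps $\cQ\to\Omega$ by
\[
x(q)=\Theta(q)^{-1}x_0,\qquad y_j^\epsilon(q)=V_j^\epsilon(q)\,x(q).
\]
They satisfy $x(q\ell)=\ell^{-1}x(q)$ and $y_j^\epsilon(q\ell)=\ell^{-1}y_j^{\epsilon+\chi(\ell)}(q)$. Embed the surface $\Omega$ in $\R^3$ and the $3$--manifold $T^1\Omega$ in $\R^6$. The formula
\[
f(q)=\bigl(\Theta(q)y_j^0(q)-\Theta(q)y_j^1(q)\bigr)_{1\leq j\leq k}
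\]
defines an odd map $f\colon\widehat B\to\R^{3k}$. Let $W\subset B$ be the image of its zero set. On $\cQ_W$ the maps $y_j^0$ and $y_j^1$ agree, and we call their common value $y_j$.

For $q\in\cQ_W$, the point $x(q)$ is fixed by every $V_j^0(q)^{-1}V_j^1(q)$. If $x(q)$ were an end of $S$, it would be fixed by $\rho(H)$ by \eqref{eq:generators}, and so it would lie in $Z$. But $x(q)\in\Omega$. Therefore $x$ and all the $y_j$ are equivariant maps $\cQ_W\to S$, and Lemma~\ref{lem:euler} applies to them.

Since $\bar x$ is constant, the bundle $Y(x)$ is trivial. A section of it is a continuous map $\eta\colon\cQ_W\to Y$ lying over $x$, with $\eta(q\ell)=\ell^{-1}\eta(q)$. For each $j$, the lemma also gives a continuous map
\[
\beta_j\colon Y(y_j)\to T^1\Omega\subset\R^6
\]
that is injective on every fiber. Define
\[
f'(q)=\Bigl(\beta_j\bigl[q,V_j^0(q)\eta(q)\bigr]-\beta_j\bigl[q,V_j^1(q)\eta(q)\bigr]\Bigr)_{1\leq j\leq k}\in\R^{6k}.
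\]
In $Y(y_j)$ we have $[q\ell,V_j^\epsilon(q\ell)\eta(q\ell)]=[q,V_j^{\epsilon+\chi(\ell)}(q)\eta(q)]$. So $f'$ is an odd map on the preimage of $W$ in $\widehat B$. Extend it to $\widehat B$ by the Tietze theorem, and replace the extension by its odd part.

By Lemma~\ref{lem:BU}, the odd map $(f,f')\colon\widehat B\to\R^{9k}$ has a zero. A point $q\in\cQ$ above this zero lies in $\cQ_W$ and satisfies
\[
V_j^0(q)\eta(q)=V_j^1(q)\eta(q)\qquad\text{for all }j.
\]
Write $\eta(q)=[\tilde x,\xi]$ with $\tilde x\in\HH$ and $\xi\in S^1$. Then each mapping class $\rho((v_j^0)^{-1}v_j^1)$ has a lift in $\widehat{\Map}(S)$ that fixes $\xi$.

Let $\widehat H$ be the group generated by these lifts. By \eqref{eq:birman} and \eqref{eq:generators}, it surjects onto $\rho(H)$ with kernel $K=\widehat H\cap\pi_1(S)$. The group $K$ is a torsion-free Fuchsian group fixing $\xi$, so it is trivial or infinite cyclic. Recall from Lemma~\ref{lem:P} that every homomorphism from $H=P\times P$ to $\Homeo^+(S^1)$ is trivial. If $K=1$, then $\rho(H)\cong\widehat H\leq\Homeo^+(S^1)$, and so $\rho(H)=1$.

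Suppose $K=\langle\gamma\rangle\neq1$. Let $I$ be the component of $S^1\setminus\Fix(\gamma)$ that begins at $\xi$ in the positive direction. The group $\widehat H$ normalizes $K$, fixes $\xi$, and preserves orientation, so it preserves $I$. Thus $\rho(H)=\widehat H/K$ acts on the circle $I/K$ preserving orientation, and this action is trivial. Each element of $\widehat H$ therefore agrees on $I$ with a unique element of $K$. It follows that the pointwise stabilizer of $I$ in $\widehat H$ maps isomorphically onto $\rho(H)$. Again $\rho(H)$ embeds in $\Homeo^+(S^1)$, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The group $\Gamma$ is nontrivial, countable, and torsion-free by Lemma~\ref{lem:Gamma}. Let $\rho\colon\Gamma\to\Map(S)$ be a homomorphism, where $S$ has finite genus. If $S$ has finite type, then $\rho(M)=1$ by Theorem~\ref{thm:rf} and Lemma~\ref{lem:M}. If $S$ has infinite type, then $\rho(H)=1$ by Propositions~\ref{prop:ends} and~\ref{prop:main}. In both cases $\rho(P_0)=1$.

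If $\rho(P_i)=1$, then the relations of $\Gamma$ give $\rho(\sigma\cdot a)=\rho(a)$ for all $a\in A_{i+1}$ and $\sigma\in Q$. So $\rho(A_{i+1})=1$ by Lemma~\ref{lem:differences}. Going around the cycle shows that $\rho$ is trivial.

Finally, every countably generated, recursively presented, torsion-free group embeds in a finitely presented torsion-free group \cite{Chi}. Any such group containing $\Gamma$ satisfies the second assertion.
\end{proof}

\end{document}
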